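# Path-space parallel transport is ordinary parallel transport along one edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Lahiri and Sengupta defined a parallel transport of paths with free endpoints, using two connections and a 2-form $B$. They proved that it is reparametrization invariant under either of two hypotheses. We show that, over any square, their transport is ordinary parallel transport along the left edge, for a canonical connection with curvature $-\tau B$. Both cases of their theorem then follow from the fact that curvature commutes with pullback. The argument uses no calculus on path space, removes three hypotheses, and also gives their bi-holonomy formula.

## 1. The theorem

All maps are smooth. We use the setting of [1].

- $\pi:P\to M$ is a principal $G$-bundle with connections $A$ and $\bar A$.
- $(G,H,\tau,\alpha)$ is a Lie crossed module. We use only that $\tau:H\to G$ is a homomorphism, that $\alpha$ is an action of $G$ on $H$ by automorphisms, and that $\tau(\alpha(g)h)=g\tau(h)g^{-1}$. The same letters denote the induced maps of Lie algebras.
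- $B$ is an $LH$-valued 2-form on $P$ that vanishes on vertical vectors and satisfies $R_g^*B=\alpha(g^{-1})B$.

Thus $\tau B$ is *tensorial*, as a curvature form is: it is Ad-equivariant and vanishes on vertical vectors.

Let $S=[0,1]^2$, with coordinates $(t,s)$. Its *rows* are the segments $s=\text{const}$. Its *left* and *right edges* are $t=0$ and $t=1$.

A *sheet* over $\Gamma:S\to M$ is a lift $X:S\to P$ whose rows $X_s=X(\cdot,s)$ are $\bar A$-horizontal. The path-space connection $\omega_{(A,B)}$ of [1], evaluated on the velocity of $s\mapsto X_s$, is by definition

$$
w_X(s)=A\big(\partial_sX(1,s)\big)+\int_0^1\tau B(\partial_tX,\partial_sX)\,dt. \tag{1}
$$

Call $X$ *parallel* if $w_X=0$. In that case $X_1$ is the *parallel translate of $X_0$ along $\Gamma$*.

For $\Phi:S\to S$, write $\Phi(t,s)=(\Phi_s(t),\Phi^t(s))$. Put $D=A-\bar A$, and let $K=F^{\bar A}+\tau B$ be the *fake curvature*.

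**Theorem A** ([1, Theorem 2.3]). *Let $\Phi$ be a diffeomorphism of $S$ that fixes each vertex. Assume one of the following.*

*(i) $K=0$, and $\Phi$ maps each row into a row.*

*(ii) $\Phi$ maps each edge into itself, $\Phi^0=\Phi^1$, and*

$$
D(v(1))-D(v(0))+\int_0^1K(\gamma',v)\,dt=0 \tag{2}
$$

*for every $\bar A$-horizontal path $\gamma$ and every vector field $v$ along $\gamma$ that satisfies the tangency condition $\frac{d}{dt}\bar A(v)=F^{\bar A}(\gamma',v)$.*

*If $X_1$ is the parallel translate of $X_0$ along $\Gamma$, then $X_1\circ\Phi_1$ is the parallel translate of $X_0\circ\Phi_0$ along $\Gamma\circ\Phi$.*

*In particular, if $\Gamma$ is independent of $s$ and $\Phi_0=\mathrm{id}$, then the translate of $X_0$ along $\Gamma\circ\Phi$ is $X_0\circ\Phi_1$.*

We prove this in Section 3. The only other theorem of [1], the bi-holonomy formula, is stated and proved in Section 4.

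## 2. Previous work and what is new

**The known proof.** The proof in [1] is the only one we know for Theorem A in this generality. It first establishes a Duhamel formula on the space of horizontal paths, as in Cattaneo, Cotta-Ramusino and Rinaldi [3]. It uses that formula to rewrite $\omega_{(A,B)}$ as $\mathrm{ev}_0^*A$ plus two endpoint terms and a Chen integral of $K$. It then treats (i) and (ii) by different arguments. That $\omega_{(A,B)}$ is a connection, and how to lift horizontally for it, are established in separate propositions.

**Related results.**

- The special role of $B=-F$ was observed in [3].
- Invariance of similar forms under reparametrizing a single path is a change of variables, and needs no curvature condition. See Alvarez, Ferreira and Sánchez-Guillén [4, §2.3], and [2, Proposition 2.2]. Product reparametrizations of families of based loops are treated in [4, §2.4].
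- For one connection with $K=0$, $H$-valued surface holonomy is invariant under thin homotopy. See Baez and Schreiber [5] for fixed endpoints, and Faria Martins and Picken [6] for squares. This stronger conclusion does not cover $A\ne\bar A$, and we do not use it.

**What is new.** We define an ordinary connection over the square by three conditions, and show that it computes the path-space transport for arbitrary $A,\bar A,B$ (Lemma 1). This simplifies the proof in three ways.

1. One integration replaces the path-space preliminaries. We need no decomposition of $\omega_{(A,B)}$, no check that it is a connection, and no separate construction of its transport.
2. One argument, containing no computation, proves invariance (Theorem 2). Conditions (i) and (ii) are two ways of satisfying its single hypothesis.
3. Three assumptions disappear: $K=0$ in (i), $\Phi^0=\Phi^1$ in (ii), and the invertibility of $\Phi$ in both.

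**Borrowed ideas.** Recovering a connection in two dimensions from its curvature by integrating along lines is the standard axial-gauge device; see Driver [7]. The same one-line curvature computation underlies the Duhamel formula. Lifting the left edge first and the rows afterwards is how [1] treats case (ii). Lemma 1 makes that picture valid with no hypothesis on the fields.

**Background used.** We use only the following textbook facts about an ordinary connection $\theta$ [8, Chapter II].

- Horizontal lifts exist, are determined by their initial point, depend smoothly on parameters, and remain horizontal when reparametrized.
- A path $p(s)c(s)$, with $c(s)\in G$, is horizontal exactly when $c'c^{-1}=-\theta(p')$.
- A global section identifies connections with $LG$-valued 1-forms $\eta$ on the base. The curvature is then $d\eta+\frac12[\eta\wedge\eta]$.
- Curvature commutes with pullback.

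## 3. The proof

Fix $\Gamma:S\to M$. We keep the names $A,\bar A,B$ for the pullbacks to the bundle $\Gamma^*P\to S$, and regard sheets as sections of this bundle. Every lift of the left edge extends to a unique sheet, by lifting the rows.

**Lemma 1.** *There is exactly one connection $\theta=\theta_\Gamma$ on $\Gamma^*P$ such that*

- *(a) $\theta=\bar A$ over each row;*
- *(b) $\theta=A$ over the right edge;*
- *(c) $F^\theta=-\tau B$.*

*A sheet is parallel if and only if its left edge is $\theta$-horizontal.*

*Proof.* Let $X$ be any sheet. Each condition equates two connections or two tensorial forms, so it can be tested on the section $X$.

Since $X^*\bar A$ has no $dt$ term, (a) says that $X^*\theta=a\,ds$ for some $a:S\to LG$. Since $ds\wedge ds=0$, the curvature of $a\,ds$ is $\partial_ta\;dt\wedge ds$. So (b) and (c) say

$$
a(1,s)=A\big(\partial_sX(1,s)\big),\qquad \partial_ta=-\tau B(\partial_tX,\partial_sX).
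$$

These equations have the unique solution

$$
a(t,s)=A\big(\partial_sX(1,s)\big)+\int_t^1\tau B(\partial_tX,\partial_sX)(u,s)\,du.
$$

Setting $t=0$ and comparing with (1) gives

$$
\theta\big(\partial_sX(0,s)\big)=w_X(s), \tag{3}
$$

which proves the last assertion. ∎

In particular, every $\bar A$-horizontal lift of $\Gamma_0=\Gamma(\cdot,0)$ is the bottom row of exactly one parallel sheet. So parallel translates exist and are unique.

**Theorem 2.** *Let $\Phi:S\to S$ be any smooth map that sends each edge into itself. Suppose that*

$$
\theta_\Gamma=\bar A\quad\text{over each curve } t\mapsto\Phi(t,s). \tag{$*$}
$$

*If $X$ is a parallel sheet over $\Gamma$, then $X_1\circ\Phi_1$ is the parallel translate of $X_0\circ\Phi_0$ along $\Gamma\circ\Phi$.*

*Proof.* The connection $\Phi^*\theta_\Gamma$ satisfies the conditions of Lemma 1 for $\Gamma\circ\Phi$. Condition (a) is $(*)$. Condition (b) holds because $\Phi$ preserves the right edge. Condition (c) holds because curvature commutes with pullback. Hence

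$$
\theta_{\Gamma\circ\Phi}=\Phi^*\theta_\Gamma.
$$

Let $Y$ be the sheet over $\Gamma\circ\Phi$ with left edge $Y(0,s)=X(\Phi(0,s))$. This is a reparametrization of the $\theta_\Gamma$-horizontal left edge of $X$, so $Y$ is parallel by Lemma 1.

For $j=0,1$, both $Y_j$ and $X_j\circ\Phi_j$ are $\bar A$-horizontal lifts of $\Gamma_j\circ\Phi_j$ that start at $X(0,j)$. They are therefore equal. ∎

**Proof of Theorem A.** A diffeomorphism of $S$ preserves the boundary. If it fixes the vertices, it therefore maps each edge to itself. It remains to check $(*)$.

In case (i), each curve $t\mapsto\Phi(t,s)$ lies in a row, so $(*)$ follows from (a).

In case (ii), condition (2) just says that $D=0$ and $K=0$. Indeed, any vector field along $\gamma$ can be made to satisfy the tangency condition by changing its vertical part, which $F^{\bar A}$, $D$ and $K$ do not see. So (2) holds for all $v$, and we may replace $v$ by $fv$ for any real function $f$. Functions supported in $(0,1)$ give $K(\gamma',v)=0$, and then $f(t)=t$ gives $D(v(1))=0$. Since $\gamma$ and $v$ are arbitrary, $K=0$ and $D=0$. Thus $\bar A$ itself satisfies (a)–(c), so $\theta_\Gamma=\bar A$ and $(*)$ holds.

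The last assertion of Theorem A is the case of the parallel sheet $X(t,s)=X_0(t)$. ∎

## 4. The bi-holonomy formula

Let $X$ be a sheet over $\Gamma$ whose left edge is $A$-horizontal. Transport $X(0,0)$ counterclockwise around the boundary of $[0,1]\times[0,s]$, using $\bar A$ on the two rows and $A$ on the two vertical sides. The result is $X(0,0)g(s)$ for some $g(s)\in G$. This is the *bi-holonomy*, written $g(1,s)$ in [1].

**Theorem B** ([1, Theorem 2.4]). *The parallel sheet with bottom row $X_0$ has rows $X_s\,g(s)\,\tau(h(s))$, where $h:[0,1]\to H$ solves*

$$
h'h^{-1}=-z,\qquad h(0)=e,\qquad z(s)=\alpha\big(g(s)^{-1}\big)\int_0^1B(\partial_tX,\partial_sX)\,dt.
$$

*Proof.* Along the bottom, top and left sides of the loop, $X$ is already horizontal for the connection used there. So the definition of $g$ says that $s\mapsto X(1,s)g(s)$ is $A$-horizontal, with $g(0)=e$.

For the sheet $Xg$, the first term of (1) therefore vanishes. The second term is $\tau z$, because $B$ is equivariant and vanishes on vertical vectors. By (3), the sheet $X(t,s)g(s)c(s)$ is parallel exactly when $c'c^{-1}=-\tau z$. The solution with $c(0)=e$ is $c=\tau(h)$. ∎

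## 5. The role of the fake curvature

This section is not needed for the proofs above.

**Why there were two cases.** For a sheet $X$, the form $X^*\bar A$ is also a multiple of $ds$. The computation in Lemma 1 therefore gives $X^*(\theta_\Gamma-\bar A)=\delta\,ds$, where

$$
\delta(t,s)=D\big(\partial_sX(1,s)\big)+\int_t^1K(\partial_tX,\partial_sX)(u,s)\,du.
$$

If $\psi$ is the second component of $\Phi$, then $(*)$ reads

$$
(\delta\circ\Phi)\cdot\partial_t\psi=0.
$$

Hypothesis (i) makes the second factor vanish identically, and hypothesis (ii) does the same for the first. Theorem 2 needs only one factor to vanish at each point.

**The condition $K=0$ cannot replace $(*)$.** Let $G=H=GL_2(\mathbb R)$, with $\tau=\mathrm{id}$ and $\alpha$ conjugation. Let $U=E_{11}$ and $V=E_{12}$ be matrix units, so that $[U,V]=V$. On $P=\mathbb R^2\times G$ take, in the unit section,

$$
\bar A=xU\,dy,\qquad A=\bar A+V\,dy,\qquad B=-U\,dx\wedge dy.
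$$

Then $K=0$. Let $\Gamma$ be the inclusion of $S$, and let $\Phi(t,s)=(t,s+f(t,s))$, where $f\ge0$ is supported in the interior of $S$ and $|\partial_sf|<1$. This $\Phi$ is a diffeomorphism equal to the identity near the boundary.

Put $m(s)=\int_0^1f(t,s)\,dt$. The map

$$
Y(t,s)=\Big(\Phi(t,s),\ \exp\Big(-U\int_0^tu\,\partial_uf(u,s)\,du\Big)\Big)
$$

is a sheet over $\Gamma\circ\Phi$ whose bottom and top rows do not depend on $f$. Integration by parts shows that its group component on the right edge is $e^{m(s)U}$. Hence (1) gives

$$
w_Y=\big[(1+m')U+e^{-m}V\big]-(1+m')U=e^{-m}V.
$$

The parallel translate of $Y_0$ is therefore $Y_1\exp\big(-V\int_0^1e^{-m}\,ds\big)$. For $f\ne0$ this differs from its value $Y_1\exp(-V)$ at $f=0$.

So in case (i) the condition on rows is sufficient by itself, while the condition $K=0$ is not.

## References

[1] S. Chatterjee, A. Lahiri, A. N. Sengupta, *Parallel transport over path spaces*, Rev. Math. Phys. 22 (2010); arXiv:0906.1864. Theorem numbers refer to the arXiv version dated 15 June 2010.

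[2] S. Chatterjee, A. Lahiri, A. N. Sengupta, *Path space connections and categorical geometry*, arXiv:1207.5488.

[3] A. S. Cattaneo, P. Cotta-Ramusino, M. Rinaldi, *Loop and path spaces and four-dimensional BF theories: connections, holonomies and observables*, arXiv:math/9803077.

[4] O. Alvarez, L. A. Ferreira, J. Sánchez-Guillén, *Integrable theories and loop spaces: fundamentals, applications and new developments*, arXiv:0901.1654.

[5] J. Baez, U. Schreiber, *Higher gauge theory: 2-connections on 2-bundles*, arXiv:hep-th/0412325.

[6] J. Faria Martins, R. Picken, *A cubical set approach to 2-bundles with connection and Wilson surfaces*, arXiv:0808.3964.

[7] B. K. Driver, *YM₂: continuum expectations, lattice convergence, and lassos*, Comm. Math. Phys. 123 (1989), 575–616.

[8] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.
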